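\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\dem}{\noindent{\bf Proof. }}
\newcommand{\rem}{\noindent{\bf Remark. }}
\newcommand{\cqfd}{\hfill$\Box$\medskip}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\HH}{\mathbb H}
\newcommand{\N}{{\cal N}}
\newcommand{\G}{{\cal G}}
\newcommand{\Sh}{{\cal O}}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\Card}{\operatorname{Card}}
\newcommand{\BM}{\widetilde{\mu}_{\rm BM}}

\title{A short proof of the Khintchine-type theorem\\
for spiraling geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Given a discrete group of isometries of a CAT$(-1)$ space with purely
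exponential orbit growth, a theorem of Hersonsky and Paulin says how
long almost every geodesic line stays near the translates of the
convex hull of the limit set of a convex-cocompact subgroup. We prove
it by counting products of at most four group elements. The proof uses
neither ergodicity nor mixing, and shows that the subgroup need not be
almost malnormal.
\footnote{{\bf Keywords:} geodesic flow, negative curvature,
spiraling, Khintchine theorem, logarithm law, shadow lemma.~~{\bf AMS
codes:} 37D40, 53C22, 11J83}
\end{abstract}

\section{Introduction}

Let $M$ be a closed connected Riemannian manifold of negative
curvature. Write $\delta$ for the topological entropy of its geodesic
flow, $m$ for the probability measure of maximal entropy on $T^1M$,
and $\ell_v$ for the geodesic with initial vector $v$. A typical
geodesic returns again and again to a thin tube around a given closed
geodesic, and some of its stays there are very long. Hersonsky and
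Paulin \cite{HP} found the exact criterion governing the lengths of
these stays. We give a short proof of their result, whose simplest
case is the following.

\begin{theo}[Hersonsky--Paulin]\label{theo:intro}
Let $C$ be a simple closed geodesic in $M$, let $\epsilon>0$ be small,
and let $g:\RR_+\to\RR_+$ be Lipschitz. Consider the set of
$v\in T^1M$ for which there are arbitrarily large times $t$ such that
$\ell_v([t,t+g(t)])$ lies within distance $\epsilon$ of $C$. Its
$m$-measure is $0$ if $\int_1^{+\infty}e^{-\delta g(t)}\,dt$ is
finite, and $1$ otherwise.
\end{theo}

In the main theorem of \cite{HP} (Theorem 4.9 there; we follow the
numbering of the arXiv version of August 2007), the universal cover of
$M$ becomes any proper CAT$(-1)$ space, and its fundamental group
becomes a non elementary discrete group $\Ga$ whose orbits grow like
$e^{\delta t}$. The lift of $C$ becomes the convex hull $C_0$ of the
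limit set of an almost malnormal convex-cocompact subgroup $\Ga_0$ of
infinite index, with critical exponent $\delta_0$. The exponent in the
integral is then $\alpha=\delta-\delta_0$, and $e^{-g}$ is only
required to be slowly varying. Our Theorem \ref{theo:main} is this
statement, for an arbitrary convex-cocompact subgroup $\Ga_0$. The
version for several subgroups and the logarithm law are Corollaries
\ref{coro:family} and \ref{coro:log}.

The idea is to index the events by time, and never to ask which
translate of $C_0$ is being followed. Let $E(s,a)$ be the set of
points at infinity whose geodesic ray stays near some translate of
$C_0$ during $[s,s+a]$. For a Patterson--Sullivan measure $\mu$, we
show that
$$
\mu\big(E(s,a)\big)\geq \frac1c\,e^{-\alpha a}
\quad{\rm and}\quad
\mu\big(E(s,a)\cap E(t,b)\big)\leq c\,e^{-\alpha(a+b)}
\;\;{\rm if}\;\; s+a\leq t\;.
$$
The first inequality comes from counting products in $\Ga\,\Ga_0$, and
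the second from counting products in $\Ga\,\Ga_0\,\Ga\,\Ga_0$. When
two time intervals overlap, we cut the earlier one where the later one
begins, and the second inequality applies again. It thus does not
matter how the translates of $C_0$ meet one another.

Section \ref{sec:back} gathers the background. Apart from basic facts
on CAT$(-1)$ spaces and their isometries, the proof quotes two
results: Sullivan's shadow lemma, and Coornaert's estimate of the
growth of a convex-cocompact group. Section \ref{sec:bc} turns the two
inequalities above into a Borel--Cantelli statement. In Section
\ref{sec:spiral}, we prove the inequalities and then the theorem.

The subject goes back to Sullivan's work \cite{Sul2} on excursions
into cusps; see also \cite{SV,BV,FSU} for approximation by the orbit
of a point at infinity. The proof in \cite{HP} indexes the events by
the double cosets of $\Ga_0$. It introduces a distance-like map on the
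boundary, counts the double cosets, and estimates the measure of the
neighborhoods of the translated limit sets. It then derives from
almost malnormality that these neighborhoods are separated and nested,
translates the outcome back to geodesics, and uses ergodicity. Paulin
and Pollicott \cite{PP} treat Gibbs measures on manifolds, with mixing
as their main tool. Bray and Zimmer \cite{BZ} extend the results of
\cite{HP} to rank one CAT$(0)$ spaces, through a shadow lemma for each
translate of $C_0$. They keep almost malnormality, and remark that it
seems essential both to their proof and to that of \cite{HP}. We do
not address the wider settings of \cite{PP,BZ}.

Several of our ingredients are borrowed. Covering by shadows of orbit
points is how \cite[Theo.~4.4]{HP} is proved, and our first inequality
is akin to that result and to \cite[Theo.~5.1]{BZ}, summed over the
translates. The events $E(s,a)$ are modeled on runs of heads in coin
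tossing (see for instance \cite{ER}), where overlapping runs are
handled in the same way. The second moment inequality is that of Chung
and Erd\H os \cite{CE}. Restricting a conformal density to an
invariant set is a classical device of Patterson--Sullivan theory (see
\cite{Sul1,Rob}).

\section{On triangles, shadows and orbits in CAT$(-1)$ spaces}
\label{sec:back}

Let $X$ be a proper CAT$(-1)$ geodesic metric space, $\partial_\infty
X$ its boundary at infinity, and $\G X$ its space of geodesic lines
$\ell:\RR\to X$; our general reference is \cite{BH}. The closed
$R$-neighborhood $\N_RC$ of a convex subset $C$ is convex. Two
geodesic rays $\rho,\rho'$ with the same point at infinity satisfy
$d(\rho(t),\rho'(t))\leq d(\rho(0),\rho'(0))$ for all $t\geq0$. The
Gromov product is $(y|z)_x=\frac12\big(d(x,y)+d(x,z)-d(y,z)\big)$. The
following standard lemma contains all the hyperbolic geometry that we
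need.

\begin{lemm}\label{lem:tri}
Let $x,y,z\in X$.

(1) If $p\in[x,y]$ and $q\in[x,z]$ are both at distance $t$ from $x$,
then $d(p,q)\leq e^{t-(y|z)_x}$.

(2) We have $d(y,[x,z])\leq (x|z)_y+1$.

(3) Let $C$ be a closed convex subset and $T\geq R\geq0$. If
$x,y\in\N_RC$, then every $p\in[x,y]$ at distance at least $T$ from
$x$ and from $y$ satisfies $d(p,C)\leq 2e^{R-T}$.
\end{lemm}

\dem (1) We may assume that $t>0$ and, by comparison, that
$X=\HH^2_\RR$. Let $\theta$ be the angle at $x$, and let $u=(y|z)_x$,
$b=d(x,y)$, $c=d(x,z)$. The half-angle formula gives
$$
\sin^2\frac\theta2=\frac{\sinh(b-u)\sinh(c-u)}{\sinh b\,\sinh c}
\leq e^{-2u}\;.
$$
Hence $d(p,q)\leq2\sinh\frac{d(p,q)}2=2\sinh t\,\sin\frac\theta2\leq
e^{t-u}$.

(2) Apply (1) with $t=(y|z)_x=d(x,y)-(x|z)_y$.

(3) Take $x',y'\in C$ within distance $R$ of $x,y$ respectively. Then
$t=d(x,p)$ satisfies $t\leq d(x,y)-T\leq (y|y')_x+R-T$. In particular
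$t\leq d(x,y')$, and by (1) the point $q\in[x,y']$ at distance $t$
from $x$ is within $e^{R-T}$ of $p$. As $d(q,x)\geq T$, the same
argument, with $(y',x,x')$ in place of $(x,y,y')$, shows that $q$ is
within $e^{R-T}$ of $[y',x']\subset C$. \cqfd

Fix a base point $x_0\in X$. For $\xi\in\partial_\infty X$, let
$t\mapsto\xi_t$ be the geodesic ray from $x_0$ to $\xi$. For an
isometry $\ga$, let $|\ga|=d(x_0,\ga x_0)$, and let the {\it shadow}
$\Sh_r(\ga)$ be the set of $\xi$ whose ray meets the closed ball
$B(\ga x_0,r)$. The ray can meet this ball only at times within $r$ of
$|\ga|$, so that
\begin{equation}\label{eq:time}
d(\xi_t,\ga x_0)\leq 2r+\big|\,t-|\ga|\,\big|
\qquad{\rm for~all}\;\;\xi\in\Sh_r(\ga),\;t\geq0\;.
\end{equation}
We write $u\lesssim v$ if $u\leq cv$ for some constant $c>0$, and
$u\asymp v$ if $u\lesssim v\lesssim u$.

Let $\Ga$ be a discrete group of isometries of $X$ which is {\it non
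elementary} (its limit set has at least three points). Its {\it
critical exponent} $\delta=\delta_\Ga$, the abscissa of convergence of
$\sum_{\ga\in\Ga}e^{-s|\ga|}$, is then positive, and we assume that it
is finite. A {\it conformal density} of dimension $\delta$ for $\Ga$
is a family $(\mu_x)_{x\in X}$ of non zero finite Borel measures on
$\partial_\infty X$ such that $\ga_*\mu_x=\mu_{\ga x}$ and
$\frac{d\mu_x}{d\mu_y}(\xi)=e^{-\delta\beta_\xi(x,y)}$ for all
$\ga\in\Ga$ and $x,y\in X$, where
$\beta_\xi(x,y)=\lim_{t\to+\infty}\big(d(x,\xi_t)-d(y,\xi_t)\big)$.

The associated {\it Bowen--Margulis measure} $\BM$ on $\G X$ has, by
definition, a density with respect to $d\mu_{x_0}\,d\mu_{x_0}\,dt$
when a line is parametrized by its two endpoints and a real number. We
only use the following consequence: if $\mu_{x_0}(A)=0$, then the
lines $\ell$ with $\ell(+\infty)\in A$ form a $\BM$-null set.

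\begin{lemm}[Sullivan's shadow lemma, see
{\cite[Lem.~1.3]{Rob}}]\label{lem:shadow}
For every conformal density of dimension $\delta$ for $\Ga$ and every
large enough $r$, we have $\mu_{x_0}(\Sh_r(\ga))\asymp
e^{-\delta|\ga|}$ as $\ga$ ranges over $\Ga$.
\end{lemm}

We say that a discrete group of isometries $H$ has {\it purely
exponential growth} if
$$
\Card\{\ga\in H:|\ga|\leq t\}\asymp e^{\delta_Ht}
\qquad{\rm for}\;\;t\geq0\;.
$$
This does not depend on $x_0$. Since stabilizers are finite, it is
equivalent to the condition $\Card\,(Hx\cap B(x,n))\asymp
e^{\delta_Hn}$ of \cite{HP}. The group $H$ is {\it convex-cocompact}
if its limit set has at least two points and $H$ acts cocompactly on
the closed convex hull of this set. Coornaert \cite[Th\'eo.~7.2]{Coo}
proved that non elementary convex-cocompact groups have purely
exponential growth. Let
$$
H(t,r)=\{\ga\in H\;:\;t-r\leq|\ga|\leq t+r\}\;.
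$$

\begin{lemm}\label{lem:count}
Assume that $H$ is convex-cocompact, or non elementary with purely
exponential growth. For every large enough $r$, we have $\Card
H(t,r)\asymp e^{\delta_Ht}$ for $t\geq0$.
\end{lemm}

\dem If $H$ is non elementary, then $\delta_H>0$ and, for some $c\geq
1$ independent of $r$ and $t$,
$$
\big(c^{-1}e^{\delta_Hr}-c\,e^{-\delta_Hr}\big)\,e^{\delta_Ht}\leq
\Card H(t,r)\leq c\,e^{\delta_Hr}e^{\delta_Ht}\;.
$$
Otherwise $H$ acts properly and cocompactly on a geodesic line, so
that $\delta_H=0$ and the claim is clear. \cqfd

\section{A Borel--Cantelli lemma for overlapping runs}
\label{sec:bc}

In the next statement, $E(s,a)$ should be thought of as the event that
a run of length $a$ starts at time $s$. The extra length $k$ in the
conclusion will later absorb all the additive constants.

\begin{lemm}\label{lem:bc}
Let $(Z,\mu)$ be a probability space, and let $\alpha\geq0$ and
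$c\geq1$. Let $(E(s,a))_{s,a\geq0}$ be measurable sets, non-increasing
in $a$, such that
\begin{enumerate}
\item[(i)] $\mu(E(s,a))\geq\frac1c\,e^{-\alpha a}$ for all $s,a\geq0$,
\item[(ii)] $\mu(E(s,a)\cap E(t,b))\leq c\,e^{-\alpha(a+b)}$ whenever
$s+a\leq t$.
\end{enumerate}
If $a_n\geq0$ and $\sum_ne^{-\alpha a_n}$ diverges, then
$\;\bigcap_{k\in\NN}\bigcup_{n\geq k}E(n,a_n+k)$ has positive measure.
\end{lemm}

\dem The sets $U_k=\bigcup_{n\geq k}E(n,a_n+k)$ are non-increasing in
$k$, so it suffices to bound $\mu(U_k)$ from below independently of
$k$. If $\alpha=0$, this is done by (i). Assume that $\alpha>0$, fix
$k$, and let $A_n=E(n,a_n+k)$ and $p_n=e^{-\alpha(a_n+k)}$.

For $n\leq m$, the set $A_n$ is contained in $E(n,a)$ with
$a=\min\{a_n+k,\,m-n\}$. As $n+a\leq m$, Assumption (ii) gives
$$
\mu(A_n\cap A_m)\leq c\,e^{-\alpha a}\,p_m\leq
c\,\big(p_n+e^{-\alpha(m-n)}\big)\,p_m\;.
$$
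Choose $N$ such that $S=\sum_{n=k}^Np_n\geq1$, and let
$Y=\sum_{n=k}^N{\bf 1}_{A_n}$. Then $\int Yd\mu\geq S/c$ by (i), and
$$
\int Y^2d\mu\leq2c\,\Big(S^2+\frac S{1-e^{-\alpha}}\Big)\leq
\frac{4c\,S^2}{1-e^{-\alpha}}\;.
$$
By the Cauchy--Schwarz inequality,
$$
\mu(U_k)\geq\mu(\{Y>0\})\geq\frac{(\int Yd\mu)^2}{\int Y^2d\mu}\geq
\frac{1-e^{-\alpha}}{4c^3}\;.
$$
\cqfd

\section{Spiraling geodesics}
\label{sec:spiral}

Let $\Ga$ be a non elementary discrete group of isometries of $X$,
with finite critical exponent $\delta$ and purely exponential growth.
Let $\Ga_0$ be a convex-cocompact subgroup with critical exponent
$\delta_0$, let $C_0$ be the closed convex hull of its limit set, and
let $\alpha=\delta-\delta_0\geq0$. Take the base point $x_0$ in $C_0$,
and fix $D$ such that every point of $C_0$ is within $D$ of
$\Ga_0x_0$. Let $(\mu_x)_{x\in X}$ be any conformal density of
dimension $\delta$ for $\Ga$, scaled so that $\mu=\mu_{x_0}$ is a
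probability measure.

For $R,s,a\geq0$, define
$$
E_R(s,a)=\big\{\xi\in\partial_\infty X\;:\;\exists\,\ga\in\Ga,\;
\forall\,t\in[s,s+a],\;\;\xi_t\in\N_R(\ga C_0)\big\}\;.
$$
This set is a countable union of closed sets. It is non-decreasing in
$R$ and non-increasing in $a$. In the next two propositions, the
implied constants do not depend on $s,a,t,b$.

\begin{prop}\label{prop:upper}
For every $R\geq0$, we have
$$
\mu\big(E_R(s,a)\cap E_R(t,b)\big)\lesssim e^{-\alpha(a+b)}
\qquad{\rm whenever}\;\;s+a\leq t\;.
$$
In particular $\mu(E_R(t,b))\lesssim e^{-\alpha b}$, since
$E_R(0,0)=\partial_\infty X$.
\end{prop}

\dem Fix $r\geq R+D$, large enough for Lemmas \ref{lem:shadow} and
\ref{lem:count}. Let $\xi$ belong to the intersection. The points
$\xi_s,\xi_{s+a},\xi_t,\xi_{t+b}$ are within $r$ of orbit points
$\ga_1x_0,\ga_2x_0,\ga_3x_0,\ga_4x_0$ respectively, where
$\ga_1^{-1}\ga_2$ and $\ga_3^{-1}\ga_4$ belong to $\Ga_0$. Thus
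$\xi\in\Sh_r(\ga_4)$ and $|\ga_4|\geq t+b-r$. By the triangle
inequality,
$\ga_4=\ga_1(\ga_1^{-1}\ga_2)(\ga_2^{-1}\ga_3)(\ga_3^{-1}\ga_4)$ lies
in the product set
$$
\Ga(s,2r)\;\Ga_0(a,2r)\;\Ga(t-s-a,2r)\;\Ga_0(b,2r)\;.
$$
The cardinality of this set is
$$
\lesssim\; e^{\delta s}\,e^{\delta_0a}\,e^{\delta(t-s-a)}\,
e^{\delta_0b}=e^{\delta(t+b)}\,e^{-\alpha(a+b)}\;,
$$
and each of the shadows $\Sh_r(\ga_4)$ has measure $\lesssim
e^{-\delta(t+b)}$. \cqfd

\begin{prop}\label{prop:lower}
There exists $R\geq 0$ such that $\mu(E_R(s,a))\gtrsim e^{-\alpha a}$
for all $s,a\geq0$.
\end{prop}

\dem Fix $r$ large enough for Lemmas \ref{lem:shadow} and
\ref{lem:count}. Given $K>0$, call a pair
$(\ga,h)\in\Ga(s,r)\times\Ga_0(a,r)$ {\it straight} if $|\ga
h|\geq|\ga|+|h|-2K$.

We first show that if $K$ is large enough, independently of $s$ and
$a$, then at least half of the pairs are straight. Fix $h$. If
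$(\ga,h)$ is not straight, then $(\ga^{-1}x_0\,|\,hx_0)_{x_0}>K$. By
Lemma \ref{lem:tri} (1), the points $p\in[x_0,hx_0]$ and
$q\in[x_0,\ga^{-1}x_0]$ at distance $K$ from $x_0$ are within $1$ of
each other. The point $p$ lies in $C_0$, hence within $D$ of $h'x_0$
for some $h'\in\Ga_0$ that does not depend on $\ga$. Therefore
$$
|\ga h'|=d(\ga^{-1}x_0,h'x_0)\leq(|\ga|-K)+1+D\leq s-K+r+1+D\;.
$$
The number of such $\ga$ is at most $c\,e^{\delta(s-K)}$, with $c$
independent of $K,h,s$. As $\delta>0$ and $\Card\Ga(s,r)\asymp
e^{\delta s}$, the claim follows. We fix such a $K$, and let
$R=4r+2K+2$.

Let $(\ga,h)$ be straight and $\xi\in\Sh_r(\ga h)$. By Lemma
\ref{lem:tri} (2), the point $\ga x_0$ is within $K+1$ of the segment
$[x_0,\ga hx_0]$, which by convexity lies within $r$ of the ray to
$\xi$. Hence $\xi\in\Sh_{r+K+1}(\ga)$. Moreover $|\ga|$ is within $r$
of $s$, and $|\ga h|$ is within $2r+2K$ of $s+a$. Equation
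\eqref{eq:time} then gives
\begin{equation}\label{eq:ends}
d(\xi_s,\ga x_0)\leq R\quad{\rm and}\quad
d(\xi_{s+a},\ga hx_0)\leq R\;.
\end{equation}
Both $\ga x_0$ and $\ga hx_0$ lie in $\ga C_0$, so $\xi\in E_R(s,a)$
by the convexity of $\N_R(\ga C_0)$.

For a given $\xi$, Equation \eqref{eq:ends} leaves at most
$N=\Card\{\ga'\in\Ga:|\ga'|\leq2R\}$ possibilities for $\ga$, and at
most $N$ for $\ga h$. Since $|\ga h|\leq s+a+2r$, we conclude that
$$
N^2\,\mu(E_R(s,a))\;\geq\sum_{(\ga,h)\;{\rm straight}}
\mu(\Sh_r(\ga h))\;\gtrsim\;e^{\delta s}\,e^{\delta_0a}\,
e^{-\delta(s+a)}=e^{-\alpha a}\;.
$$
\cqfd

We now recall two definitions from \cite{HP}. A measurable map
$f:[0,+\infty[\;\to\;]0,+\infty[$ is {\it slowly varying} if there are
$A\geq1$ and $\tau>0$ such that $f(t)\leq Af(s)$ whenever
$|t-s|\leq\tau$. If $f=e^{-g}$, there is then a constant $L\geq0$ such
that
\begin{equation}\label{eq:slow}
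|g(t)-g(s)|\leq L\,(1+|t-s|)\qquad{\rm for~all}\;\;s,t\geq0\;.
\end{equation}
A line $\ell\in\G X$ is {\it $(\epsilon,g)$-Liouville} with respect to
$(\Ga,\Ga_0)$ if, for arbitrarily large times $t$, there exists
$\ga\in\Ga$ such that $\ell([t,t+g(t)])\subset\N_\epsilon(\ga C_0)$.

\begin{theo}\label{theo:main}
Let $X$ be a proper ${\rm CAT}(-1)$ geodesic metric space. Let $\Ga$
be a non elementary discrete group of isometries of $X$, with finite
critical exponent $\delta$ and purely exponential growth, and let
$\BM$ be the Bowen--Margulis measure of a conformal density of
dimension $\delta$ for $\Ga$. Let $\Ga_0$ be a convex-cocompact
subgroup of $\Ga$, with critical exponent $\delta_0$. Let
$\epsilon>0$, and let $g:[0,+\infty[\;\to[0,+\infty[$ be such that
$f=e^{-g}$ is slowly varying.

If $\int_1^{+\infty}f(t)^{\delta-\delta_0}\,dt$ is finite
(resp.~infinite), then $\BM$-almost no (resp.~almost every) geodesic
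line is $(\epsilon,g)$-Liouville with respect to $(\Ga,\Ga_0)$.
\end{theo}

\dem By Equation \eqref{eq:slow}, the integral is finite if and only
if the series $\sum_ne^{-\alpha g(n)}$ converges. Recall that if
$\ell\in\G X$ and $\xi=\ell(+\infty)$, then $d(\ell(t),\xi_t)\leq
d_\ell=d(\ell(0),x_0)$ for all $t\geq0$.

\medskip
Assume first that the series converges. By Proposition
\ref{prop:upper} and the Borel--Cantelli lemma, the set
$$
F=\bigcup_{R\in\NN}\;\limsup_{n\to+\infty}\;E_R(n,g(n))
$$
is $\mu$-null. Suppose that $\ell([t,t+g(t)])\subset\N_\epsilon(\ga
C_0)$, and let $n$ be the integer part of $t$. By Equation
\eqref{eq:slow}, every point of $[n,n+g(n)]$ is within $1+2L$ of
$[t,t+g(t)]$. Hence $\ell(+\infty)\in E_R(n,g(n))$ as soon as
$R\geq\epsilon+d_\ell+1+2L$. Thus every $(\epsilon,g)$-Liouville line
ends in $F$, which proves the first claim.

\medskip
Assume now that the series diverges, and consider the Borel set
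$$
G=\bigcup_{R\in\NN}\;\bigcap_{k\in\NN}\;\bigcup_{n\geq k}\;
E_R(n,g(n)+k)\;.
$$
By Propositions \ref{prop:upper}, \ref{prop:lower} and Lemma
\ref{lem:bc}, we have $\mu(G)>0$. Note that this holds for {\it every}
conformal density of dimension $\delta$, and that $G$ does not depend
on the density. For $\ga\in\Ga$, we have
$d((\ga\xi)_t,\ga(\xi_t))\leq|\ga|$, so that $\ga E_R(s,a)\subset
E_{R+|\ga|}(s,a)$. Hence $G$ is invariant under $\Ga$. If its
complement had positive measure, then the restrictions of the measures
$\mu_x$ to this complement would form a conformal density of dimension
$\delta$ giving measure $0$ to $G$, a contradiction. Therefore
$\mu(G)=1$.

It remains to check that every line $\ell$ ending in $G$ is
$(\epsilon,g)$-Liouville. There exists $R$ such that, for every
$k\in\NN$, there are $n\geq k$ and $\ga\in\Ga$ with
$\ell([n,n+g(n)+k])\subset\N_R(\ga C_0)$. Fix $T\geq R$ such that
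$2e^{R-T}\leq\epsilon$, and take any $k\geq2T+L(1+T)$. By Lemma
\ref{lem:tri} (3), the line $\ell$ maps $[n+T,\,n+g(n)+k-T]$ into
$\N_\epsilon(\ga C_0)$. By Equation \eqref{eq:slow}, this interval
contains $[t,t+g(t)]$ for $t=n+T$. As $t\geq k$ is arbitrarily large,
the result follows. \cqfd

To obtain Theorem \ref{theo:intro}, rescale the metric so that the
curvature is at most $-1$, and let $\Ga=\pi_1M$ act on the universal
cover $X$. This group is cocompact, $\delta$ is its critical exponent,
and $m$ is induced by $\BM$ (see \cite{Kai}). Take for $\Ga_0$ the
stabilizer of a lift of $C$, so that $\delta_0=0$, and take $\epsilon$
so small that distinct lifts have disjoint $\epsilon$-neighborhoods.

\begin{coro}\label{coro:family}
With $X,\Ga,\BM,\epsilon,g,f$ as in Theorem \ref{theo:main}, let
$(\Ga_i)_{i\in I}$ be a non empty finite family of convex-cocompact
subgroups of $\Ga$. Let $\delta_0^-$ and $\delta_0^+$ be the smallest
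and the largest of their critical exponents $\delta_i$, and let
$J^\pm=\int_1^{+\infty}f(t)^{\delta-\delta_0^\pm}dt$. Denote by ${\cal
L}_i$ the set of lines that are $(\epsilon,g)$-Liouville with respect
to $(\Ga,\Ga_i)$.

(1) If $J^-=+\infty$, then $\bigcap_i{\cal L}_i$ has full measure. If
$J^+<+\infty$, then $\bigcup_i{\cal L}_i$ is null.

(2) If $J^+=+\infty$, then some ${\cal L}_i$ has full measure. If
$J^-<+\infty$, then some ${\cal L}_i$ is null.
\end{coro}

\dem Since $f\leq1$, we have $f^{\delta-\delta_0^-}\leq
f^{\delta-\delta_i}\leq f^{\delta-\delta_0^+}$, and each bound is
attained for some $i$. Apply Theorem \ref{theo:main} to each $\Ga_i$.
\cqfd

\rem In the version of \cite[Theo.~4.9]{HP} that we follow, the
conclusions of (1) are printed with the hypotheses of (2). This makes
no difference when the $\delta_i$ are all equal. Otherwise it is a
misprint: if $\delta_0^-<\delta_0^+<\delta$ and
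$f(t)=(1+t)^{-1/(\delta-\delta_0^+)}$, then both hypotheses of (2)
hold, whereas the two conclusions of (1) exclude each other. Corollary
\ref{coro:family} contains both ways of correcting it.

\medskip
We end with the logarithm law \cite[Theo.~4.12]{HP}. Let ${\mathfrak
p}(\ell,t)$ be the supremum of the lengths of the compact intervals
containing $t$ that $\ell$ maps into a single set $\N_\epsilon(\ga
C_0)$ with $\ga\in\Ga$, and let ${\mathfrak p}(\ell,t)=0$ if there is
no such interval.

\begin{coro}\label{coro:log}
With $X,\Ga,\Ga_0,\epsilon$ as in Theorem \ref{theo:main}, and with
the convention $1/0=+\infty$, for $\BM$-almost every $\ell\in\G X$,
$$
\limsup_{t\to+\infty}\;\frac{{\mathfrak p}(\ell,t)}{\log t}=
\frac1{\delta-\delta_0}\;.
$$
\end{coro}

\dem Apply Theorem \ref{theo:main} to $g(t)=\kappa\log(1+t)$ for each
rational $\kappa>0$. If $\alpha\kappa\leq1$, the integral diverges,
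and the upper limit is almost surely at least $\kappa$. If
$\alpha\kappa>1$, then for almost every $\ell$ there is $t_0>0$ such
that no interval $[s,s+g(s)]$ with $s\geq t_0$ is mapped into a single
$\N_\epsilon(\ga C_0)$. If $[s,s']$ is mapped into such a set and
contains some $t\geq t_0+g(t_0)$, then $s>t_0$, and so $s'-s<g(s)\leq
g(t)$. Hence the upper limit is at most $\kappa$. \cqfd

\end{document}
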